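# Classification of Scalar Lax Pairs for Two-Dimensional Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** M.N. Kuznetsova found a Lax pair for one particular lattice of the form $u_{n,xy}=f(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y})$. We determine all lattices of this form that have a nontrivial Lax pair in scalar difference operators with local coefficients, together with all such pairs. No ansatz is made for $f$, and no bound is imposed on the order of the operators or of their coefficients. Up to point transformations there are five types of lattices, and every pair belongs to a list of eight. For the lattice studied by Kuznetsova, the complete answer consists of her pair, its mirror image, and a family with a parameter that no gauge transformation removes.

*Key words:* Lax pair; two-dimensional lattice; Toda lattice; Miura type substitution; characteristic element; gauge transformation

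*2020 Mathematics Subject Classification:* 37K10; 37K35; 37K60

## 1 Introduction

The search for integrable lattices

$$u_{n,xy}=f(x,y,u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y}),\qquad n\in\mathbb Z, \tag{1.1}$$

is the subject of the series of works [3, 4, 5, 8, 12]. In those works $f$ does not contain $x,y$ explicitly. We allow such dependence, and we assume throughout that $f$ depends on at least one of $u_{n\pm1}$. The known integrable examples are

$$u_{n,xy}=e^{u_{n+1}-2u_n+u_{n-1}}, \tag{E1}$$

$$u_{n,xy}=e^{u_{n+1}}-2e^{u_n}+e^{u_{n-1}}, \tag{E2}$$

$$u_{n,xy}=e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}}, \tag{E3}$$

$$u_{n,xy}=(u_{n+1}-2u_n+u_{n-1})u_{n,x}, \tag{E4}$$

$$u_{n,xy}=\big(e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}}\big)u_{n,x}, \tag{E5}$$

$$u_{n,xy}=\Big(\frac{\alpha}{\Delta_{n-1}}-\frac1{\Delta_n}\Big)u_{n,x}u_{n,y},\qquad \Delta_n=\alpha u_{n+1}-u_n+\beta, \tag{E6}$$

where $\alpha\ne0$ and $\beta$ are constants. Equations (E1)–(E3) are the classical forms of the Toda lattice [1, 11]. Equations (E4), (E5) are due to Shabat and Yamilov [14], who also described substitutions between the members of the list. For $\alpha=1$, $\beta=0$ equation (E6) is the Ferapontov–Shabat–Yamilov lattice [2, 14]. The general case of (E6) reduces to it by the $n$-dependent change $w_n=M^n(u_n)$, where $M(u)=\alpha u+\beta$.

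This list is known to be complete only under an ansatz for $f$. Lattices with Darboux integrable reductions were classified in [5, 8, 12] for $f$ affine in each of $u_{n,x}$, $u_{n,y}$. Another special class was treated in [3] through dispersionless limits. The classification in [12] also produced the lattice

$$u_{n,xy}=\Big(\frac1{u_n-u_{n-1}}-\frac1{u_{n+1}-u_n}\Big)P_nQ_n+2u_n\big(u_{n,x}+u_{n,y}-u_n^2-1\big), \tag{1.2}$$

where $P_n=u_{n,x}-u_n^2-1$ and $Q_n=u_{n,y}-u_n^2-1$. Kuznetsova [9] showed that it has the Lax pair

$$\psi_{n,x}=\frac{P_n(\psi_{n+1}-\psi_n)}{u_{n+1}-u_n}+u_n\psi_n,\qquad \psi_{n,y}=\frac{Q_n(\psi_n-\psi_{n-1})}{u_n-u_{n-1}}+u_n\psi_n. \tag{1.3}$$

Garifullin and Habibullin [4] later observed that a non-autonomous point transformation reduces this lattice to the Ferapontov–Shabat–Yamilov one. They state the classification for general $f$ as an open problem.

We solve the classification problem for general $f$, taking the existence of a Lax pair as the criterion. Let us fix the terminology.

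The *dynamical variables* are the $u_k$ and their pure $x$- and $y$-derivatives. The index $k$ is called the *site* of the variable. A *local function* is a meromorphic function of $x,y$ and finitely many dynamical variables. We work over $\mathbb C$ in a domain that is the same for all sites and may be shrunk. Logarithms, primitives and gauge factors may be multivalued. By $D_x$, $D_y$ we denote the total derivatives by virtue of (1.1), and by $T$ the shift $u_k\mapsto u_{k+1}$. A *difference operator* is a finite sum $A=\sum a^{(k)}T^k$ with local coefficients. It acts by $(A\psi)_n=\sum (T^na^{(k)})\psi_{n+k}$.

**Definition 1.1.** A *Lax pair* for (1.1) is a system $\psi_x=A\psi$, $\psi_y=B\psi$ with difference operators $A$, $B$ satisfying

$$D_yA-D_xB+[A,B]=0. \tag{1.4}$$

The *adjoint* pair is $(-A^*,-B^*)$, where $(aT^k)^*=T^{-k}\circ a$. A *gauge transformation* is a change $\psi_n=z^n(T^ng)\tilde\psi_{n+k}$, where $z\ne0$ is a constant, $k\in\mathbb Z$, and $g\neq0$ is a function of $x,y$ and finitely many dynamical variables.

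**Definition 1.2.** A Lax pair is *trivial* if it is gauge equivalent to a pair whose coefficients depend only on $x,y$, or if both $A$ and $B$ are multiplication operators. In the latter case (1.4) is just a conservation law.

By *point transformations* we mean the changes $\tilde x=X(x)$, $\tilde y=Y(y)$, $\tilde u_n=V(x,y,u_n)$ and the interchange $x\leftrightarrow y$.

We prove that (1.1) has a nontrivial Lax pair exactly when it is point equivalent to one of (E1), (E3)–(E6), and we list all the pairs. The proof has three stages.

1. We show that the operators of a nontrivial pair have first order. For this we adapt the characteristic element of a zero-curvature representation, due to Marvan [10] (see also [13], and [7] for lattices in dimension $1+1$). Here it is an infinite matrix with finite support, and the shape of the support bounds the order.
2. A first order pair has a Laplace invariant $h$, which solves the Toda lattice. We classify all substitutions, of arbitrary order, from such lattices (1.1) to the Toda lattice.
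3. We recover the pair from $h$.

Section 2 contains the classification. In Section 3 we find all Lax pairs for (1.2). The scope of the results is discussed in the Conclusion.

## 2 Classification of Lax pairs for equation (1.1)

We set $n=0$ and write $p_k=u_{k,x}$, $q_k=u_{k,y}$, $u=u_0$, $p=p_0$, $q=q_0$. A *first order pair* and its *invariant* $h$ are given by

$$A=aT+b,\qquad B=cT^{-1}+d,\qquad ac\neq0,\qquad h=-a\,Tc. \tag{2.1}$$

Gauge transformations preserve $h$ up to a shift. Our main result is the following.

**Theorem 2.1.** *Lattice (1.1) has a nontrivial Lax pair if and only if it is point equivalent to one of (E1), (E3), (E4), (E5), (E6). Up to point transformations, gauge transformations and passage to the adjoint, every nontrivial Lax pair is one of the following first order pairs.*

| No. | lattice | $a$ | $b$ | $c$ | $d$ | $h$ |
|---|---|---|---|---|---|---|
| 1 | (E1) | $1$ | $p-p_{-1}$ | $-e^{u-2u_{-1}+u_{-2}}$ | $0$ | $e^{u_1-2u+u_{-1}}$ |
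| 2 | (E3) | $1$ | $p$ | $-e^{u-u_{-1}}$ | $0$ | $e^{u_1-u}$ |
| 3 | (E4) | $-p$ | $0$ | $1$ | $u_{-1}-u$ | $p$ |
| 4 | (E5) | $-p$ | $-a$ | $e^{u-u_{-1}}$ | $-c$ | $pe^{u_1-u}$ |
| 5 | (E5) | $-p$ | $-T^{-1}a$ | $e^{u_{-1}-u_{-2}}$ | $-Tc$ | $pe^{u-u_{-1}}$ |
| 6 | (E6) | $p/\Delta_0$ | $-a$ | $-\alpha q/\Delta_{-1}$ | $-c$ | $\alpha pq_1/\Delta_0^2$ |
| 7 | (E6) | $\alpha p_1/\Delta_0$ | $-T^{-1}a$ | $-q_{-1}/\Delta_{-1}$ | $-Tc$ | $\alpha p_1q/\Delta_0^2$ |
| 8 | (E6) | $\alpha p/\Delta_{-1}$ | $-a$ | $-q_{-1}/\Delta_{-1}$ | $-c$ | $\alpha pq/(\Delta_0\Delta_{-1})$ |

The new assertion is the completeness of the table. Its rows are forms of the standard linear problems for the two-dimensional Toda and Volterra lattices [6, 11, 14]. Row 6 with $\alpha=1$, $\beta=0$ is Ferapontov's pair quoted in [9].

### 2.1 Auxiliary statements

Put $u_k^{(j)}=D_x^ju_k$, $\bar u_k^{(j)}=D_y^ju_k$ and $\partial_k=\partial/\partial u_k$. For a local function $g$, the subscripts $x,y,u,p,q$ denote partial derivatives, and $g_\pm=\partial_{\pm1}g$.

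For $j\ge1$ the function $D_yu_k^{(j)}=D_x^{j-1}T^kf$ depends only on $x,y,q_k$, on $u_k^{(i)}$ with $i\le j$, and on $u_{k\pm1}^{(i)}$ with $i<j$. Moreover,

$$\frac{\partial D_yu_k^{(j)}}{\partial u_k^{(j)}}=T^kf_p,\qquad \frac{\partial D_yu_k^{(j)}}{\partial u_{k\pm1}^{(j-1)}}=T^kf_\pm. \tag{2.2}$$

These facts follow by induction on $j$. They, and the lemmas below, also hold with $x$ and $y$ interchanged.

**Lemma 2.2.** *Let $D_yI=F(x,y,u_1,u,u_{-1},p,q)$. If $F=0$, then $I=I(x)$. If $f_+f_-\neq0$, then $I=I(x,y,u,p)$.*

*Proof.* If the highest $y$-derivative in $I$ had order $j\ge1$, then $D_yI$ would contain one of order $j+1\geq2$. So $I$ contains no $y$-derivatives.

Suppose that $f_+\ne0$ and that $I$ contains dynamical variables. Let $k$ be the largest site in $I$, and let $u_k^{(j)}$ be the highest derivative at this site. If $j=0$, then $D_yI$ depends on $q_k$. If $j\ge1$, it depends on $u_{k+1}^{(j-1)}$ by (2.2). Hence $F\ne0$ and $k\le0$, and $k=0$ implies $j\le1$. When $f_-\neq0$, the same reasoning applies to the smallest site. Both claims follow. ∎

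Let $\delta$ be the exterior differential in the dynamical variables, with $x,y$ held fixed. It commutes with $T$, $D_x$, $D_y$. For $k\ne0$ the operator $T^k-1$ is injective on forms of positive degree, as one sees from the extreme site of the differentials involved. In particular,

$$(T-1)g=F(x,y)\quad\Longrightarrow\quad g=g(x,y),\quad F=0. \tag{2.3}$$

**Lemma 2.3.** *Fix $k\ne0$, and let $\sim$ denote equality of 1-forms modulo the image of $T^k-1$. Let $\omega$ be a closed 1-form with $D_x\omega\sim\varepsilon\,\delta p$ and $D_y\omega\sim0$, where $\varepsilon$ is a constant. Then $\varepsilon=0$ and $\omega=(T^k-1)\delta\ln g$ for some $g$.*

*Proof.* Every 1-form is equivalent to a unique reduced form, which contains only differentials at the sites $0,\dots,|k|-1$. Let $\omega'$ be the reduced form of $\omega$. If it contains $\delta u_i^{(j)}$ with maximal $j\ge1$, then the reduced form of $D_x\omega'$ contains $\delta u_i^{(j+1)}$, which is impossible. The $y$-derivatives are excluded in the same way.

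Thus $\omega'=\sum e_i\,\delta u_i$. The coefficient of $\delta q_i$ in the reduced form $D_y\omega'$ is $e_i$, so $\omega'=0$. Hence $\varepsilon=0$ and $\omega=(T^k-1)\theta$. By injectivity, $\theta$ is closed. ∎

### 2.2 Reduction to first order

**Proposition 2.4.** *If $(A,B)$ is a nontrivial Lax pair, then $f_+f_-\ne0$, and either the pair or its adjoint has the form (2.1).*

*Proof. Step 1. Neither operator is a multiplication operator.* Suppose, for instance, that $B=d$ and $A=b+\sum_{j\ne0}a^{(j)}T^j$ with some $a^{(k)}\ne0$. Equation (1.4) gives

$$D_yb=D_xd,\qquad D_ya^{(j)}=a^{(j)}(1-T^j)d.$$

Therefore $D_y$ annihilates $D_x\ln a^{(k)}+(T^k-1)b$, and this function depends on $x$ alone by Lemma 2.2. So $\omega=-\delta\ln a^{(k)}$ satisfies $D_x\omega=(T^k-1)\delta b$ and $D_y\omega=(T^k-1)\delta d$.

By Lemma 2.3 and injectivity, $\delta b=D_x\delta\ln g$ and $\delta d=D_y\delta\ln g$. After the gauge transformation by $g$, the functions $b,d$ depend only on $x,y$. Then $D_ya^{(j)}=0$ for all $j$, and the pair is trivial by Lemma 2.2.

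*Step 2. The characteristic element.* The operators $\nabla_x=D_x-[A,\cdot\,]$ and $\nabla_y=D_y-[B,\cdot\,]$ commute by (1.4). Applying $\delta$ to (1.4) gives $\nabla_y\delta A=\nabla_x\delta B$.

Identify $gT^k$ with the $\mathbb Z\times\mathbb Z$ matrix having the entries $T^ig$ in the positions $(i,i+k)$. Such matrices are fixed by the automorphism $(\sigma Z)_{ij}=T(Z_{i-1,j-1})$. Call a matrix *finite* if it has finitely many nonzero entries. For a finite matrix $Z$ of local functions and a 1-form $\omega$, put

$$\langle Z,\omega\rangle=\sum_{m\in\mathbb Z}(\sigma^mZ)\,T^m\omega=\sum_{i,j}T^{-i}(Z_{ij}\,\omega)\,T^{j-i}.$$

Every difference operator whose coefficients are 1-forms is uniquely a finite sum $\sum_w\langle Z_w,\delta w\rangle$, where $w$ runs over the dynamical variables at site $0$. We have

$$\langle Z,g\omega\rangle=\langle gZ,\omega\rangle,\qquad \langle Z,T\omega\rangle=\langle\sigma^{-1}Z,\omega\rangle,\qquad \nabla_x\langle Z,\omega\rangle=\langle\nabla_xZ,\omega\rangle+\langle Z,D_x\omega\rangle,$$

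and likewise for $\nabla_y$.

For any such operator $\Theta$, the operators $U=\delta A-\nabla_x\Theta$ and $W=\delta B-\nabla_y\Theta$ satisfy $\nabla_yU=\nabla_xW$. We choose $\Theta$ in two stages, in each case working down from the highest order.

First we remove from $U$ all terms $\langle Z,\delta u^{(j)}\rangle$ with $j\ge2$, by adding $\langle Z,\delta u^{(j-1)}\rangle$ to $\Theta$. Then we remove from $W$ all terms $\langle Z,\delta\bar u^{(j)}\rangle$ with $j\ge1$, by adding $\langle Z,\delta\bar u^{(j-1)}\rangle$. The second stage does not spoil the first, because the only $x$-derivative in $D_x\bar u^{(j-1)}$ is $p$.

Now $\nabla_xW$ contains no $\delta\bar u^{(j)}$ with $j\ge1$. Comparing highest orders, we see that $U$ contains none either. Then $\nabla_yU$ contains no $\delta u^{(j)}$ with $j\ge2$, so $W$ contains no $\delta u^{(j)}$ with $j\ge1$. Thus

$$U=\langle C,\delta p\rangle+\langle C',\delta u\rangle,\qquad W=\langle C'',\delta u\rangle.$$

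The coefficients of $\delta q$ and $\delta p$ in $\nabla_yU=\nabla_xW$ give $C'=-f_qC$ and $C''=\nabla_yC+f_pC$. The coefficient of $\delta u$ then gives

$$\nabla_x\nabla_yC+\nabla_x(f_pC)+\nabla_y(f_qC)=\sigma^{-1}(f_+C)+f_uC+\sigma(f_-C). \tag{2.4}$$

*Step 3. The matrix $C$ is nonzero.* If $C=0$, then $\delta A=\nabla_x\Theta$ and $\delta B=\nabla_y\Theta$. Applying $\delta$, we find that $\Omega=\delta\Theta-\Theta\wedge\Theta$ satisfies $D_x\Omega=[A,\Omega]$ and $D_y\Omega=[B,\Omega]$.

If the coefficients of $\Omega$ contain $\delta u_i^{(j)}$ with maximal $j\ge1$, then $D_x\Omega$ contains $\delta u_i^{(j+1)}$, while $[A,\Omega]$ does not. So no differentials of $x$-derivatives occur, and by symmetry none of $y$-derivatives. The same argument with $j=0$ now gives $\Omega=0$.

Suppose that the highest term $\theta T^k$ of $\Theta$ has $k>0$. The coefficient of $T^{2k}$ in $\Omega$ gives $\theta\wedge T^k\theta=0$. This is impossible, since $T^k\theta$ contains a differential absent from $\theta$. Negative powers are excluded in the same way. Hence $\Theta$ is a closed scalar form $\delta\ln g$. It follows that

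$$\delta\big(g^{-1}Ag-D_x\ln g\big)=0,\qquad \delta\big(g^{-1}Bg-D_y\ln g\big)=0,$$

so the pair is trivial, contrary to the assumption.

*Step 4. The support of $C$.* Take real numbers $s,t$ with $s/t$ positive and irrational. For a finite matrix $Z\neq0$ put $\deg Z=\max\{si+tj: Z_{ij}\ne0\}$. The maximum is attained at exactly one entry.

Left multiplication by $gT^k$ moves the entry $(i,j)$ to $(i-k,j)$, and right multiplication moves it to $(i,j+k)$. Let $\nu_A$ be the largest of the numbers $-sk$, $tk$, where $k$ runs over the nonzero exponents present in $A$. Define $\nu_B$ in the same way. By Step 1 both are defined, and they are positive. The numbers $-sk$, $tk$ are pairwise distinct, so the leading entry cannot cancel:

$$\deg\nabla_xZ=\deg Z+\nu_A,\qquad \deg\nabla_yZ=\deg Z+\nu_B.$$

The left side of (2.4) therefore has degree exactly $\deg C+\nu_A+\nu_B$.

Let $s,t>0$. The right side has degree $\deg C+s+t$ if $f_-\ne0$, and at most $\deg C$ otherwise. Hence $f_-\ne0$ and

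$$\nu_A+\nu_B=s+t.$$

Taking $s,t<0$ gives $f_+\ne0$ in the same way.

Choose $0<t<s<2t$. An exponent with $|k|\ge2$ would give $\nu_A+\nu_B\ge3t>s+t$, so all nonzero exponents are $\pm1$. Then $\nu_A=s$ if $A$ contains $T^{-1}$, and $\nu_A=t$ otherwise, and likewise for $B$. So exactly one of $A$, $B$ contains $T^{-1}$. The choice $0<s<t$ shows that exactly one contains $T$. Together with Step 1 this proves the proposition. ∎

For a first order pair, (1.4) reads

$$D_y\ln a=(1-T)d,\qquad D_x\ln Tc=(T-1)b,\qquad D_yb-D_xd=h-T^{-1}h. \tag{2.5}$$

These relations imply the classical equation for Laplace invariants [1]:

$$D_xD_y\ln h=Th-2h+T^{-1}h. \tag{2.6}$$

### 2.3 Substitutions into the Toda lattice

Under a point transformation we replace $h$ by $h/(X'Y')$. This preserves (2.6) and agrees with (2.1). The interchange $x\leftrightarrow y$, followed by passage to the adjoint, takes a first order pair to a first order pair with the same $h$.

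**Theorem 2.5.** *Let $f_+f_-\ne0$, and let a local function $h$ with $\delta h\ne0$ satisfy (2.6). After a point transformation and a shift of $h$, either the lattice and $h$ are as in a row of the table, or the lattice is (E2) and $h=e^u$.*

We first determine how $h$ depends on derivatives. For a function $\chi$ of $x,y$ and the $u_k$ we shall use the formula

$$D_xD_y\chi=\chi_{xy}+\sum_k\big(p_k\,\partial_k\chi_y+q_k\,\partial_k\chi_x+(T^kf)\,\partial_k\chi\big)+\sum_{k,j}p_kq_j\,\partial_k\partial_j\chi. \tag{2.7}$$

**Lemma 2.6.** *Under the assumptions of Theorem 2.5, after a shift,*

$$\ln h=R(x,y,u,p)+T^l\bar R(x,y,u,q)+\chi,$$

*where $l\in\mathbb Z$ and $\chi$ contains no derivatives. Either $R$ is absent, or $R_p\ne0$ and $D_yR$ is independent of $p$. Either $\bar R$ is absent, or $\bar R_q\ne0$ and $D_x\bar R$ is independent of $q$.*

*Proof.* Suppose that $h$ contains $x$-derivatives, and let $m\ge1$ be their highest order. Put $\mu_k=\partial\ln h/\partial u_k^{(m)}$. By (2.2), the coefficient of $u_k^{(m+1)}$ in (2.6) gives

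$$\frac{\partial D_y\ln h}{\partial u_k^{(m)}}=D_y\mu_k+(T^kf_p)\mu_k=0. \tag{2.8}$$

So $D_y\ln h$ contains no $x$-derivatives of order $m$ or higher. If $\mu_k\ne0$, Lemma 2.2 applied to $\ln T^{-k}\mu_k$ shows that $\mu_k=\mu_k(x,y,u_k,p_k)$. Let $k$ be the largest index with $\mu_k\ne0$.

If $m\ge2$, the left side of (2.6) is affine in $u_{k+1}^{(m)}$. The second derivative of the right side in this variable is $T(h\mu_k^2)\ne0$. Hence $m=1$.

Now $D_y\ln h$ contains no $x$-derivatives. So the left side of (2.6) is a sum of terms each containing at most one of the $p_j$. Differentiating in $p_{k+1}$ and $p_{j+1}$, $j<k$, we get $T(h\mu_k\mu_j)=0$. Thus only $\mu_k$ is nonzero.

Shift so that $k=0$, and put $R=\int\mu_0\,dp$. Then $(D_yR)_p=0$ by (2.8). The $y$-derivatives are treated symmetrically. ∎

**Lemma 2.7.** *If $R$ is present, then $e^R$ is affine in $p$. If in addition $\bar R$ is absent or $l=0$, then $\chi=\chi(x,y,u_1,u,u_{-1})$ and*

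$$\chi_+\,Tf_+=T(h\chi_+). \tag{2.9}$$

*Proof.* The reflection $n\mapsto-n$ preserves the assumptions, so we may suppose that $\bar R$ is absent or $l\le0$. By Lemma 2.6, the expression $D_x(D_yR)+T^lD_y(D_x\bar R)$ is affine in $p_1$ and contains no $u_k$ with $k\ge2$.

If $\chi$ contains no $u_k$ with $k\ge1$, then (2.7) does not contain $p_1$. By (2.6), $Th$ is affine in $p_1$, as required.

Otherwise let $K\ge1$ be the largest site in $\chi$. Differentiating (2.6) in $u_{K+1}$ gives

$$(\partial_K\chi)\,T^Kf_+=T(h\,\partial_K\chi).$$

The right side depends on $p_1$, so $K=1$. This proves (2.9) and shows that $e^R/f_+$ is independent of $p$. The function $R_pf_+=(D_yR)_+$ is also independent of $p$. Hence so is their product $(e^R)_p$.

If $\bar R$ is absent or $l=0$, the argument applies both before and after the reflection. So $\chi$ involves only the sites $0,\pm1$. ∎

*Proof of Theorem 2.5.* By the two lemmas and the symmetry $x\leftrightarrow y$, we may assume that $h$ is one of

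$$H,\qquad (p-\xi)H,\qquad (p-\xi)\,T^l(q-\eta)\,H.$$

Here $\xi,\eta$ are functions of $x,y,u$, and $H$ contains no derivatives.

In the last two cases Lemma 2.6 gives $f=\xi_y+\xi_uq+(p-\xi)G$ with $G_p=0$. In the last case also $f=\eta_x+\eta_up+(q-\eta)\bar G$ with $\bar G_q=0$. Then $f$ is affine in each of $p,q$, and setting $p=\xi$, $q=\eta$ yields $\xi_y+\xi_u\eta=\eta_x+\eta_u\xi$.

Hence there is a function $V(x,y,u)$ with $V_u\ne0$ that satisfies $V_x+\xi V_u=0$ and, in the last case, $V_y+\eta V_u=0$. Taking $V$ as the new $u$, we obtain $\xi=\eta=0$. From now on $\chi=\ln H$.

**Case I: $h=H$.** Shift so that the smallest and largest sites in $h$ are $0$ and $K$. Substitute (2.7) into (2.6). Differentiation in $p_k$ and $q_j$, $k\ne j$, gives $\partial_k\partial_j\chi=0$. So a point transformation makes $\partial_K\chi=1$.

Differentiation in $p_K$ and in $q_K$ now gives $f_p=f_q=0$. The remaining terms with derivatives then show that all $\gamma_k=\partial_k\chi$ are constants. Thus

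$$\chi=\sum_{k=0}^K\gamma_ku_k+\kappa(x,y),\qquad \sum_{k=0}^K\gamma_kT^kf+\kappa_{xy}=Th-2h+T^{-1}h. \tag{2.10}$$

Differentiating in $u_{K+1}$ and in $u_{-1}$, we get $f_+=T^{1-K}h$ and $f_-=T^{-1}h$. Hence $K\le2$.

- If $K=0$, we absorb $\kappa$ into $u$ and obtain (E2) with $h=e^u$.
- If $K=1$, then $f=h+\gamma_0^{-1}T^{-1}h+g(x,y,u)$. Substituting into (2.10) and applying $\partial_0\partial_1$ gives $\gamma_0+\gamma_0^{-1}=-2$, so $\gamma_0=-1$.
- If $K=2$, the equality $f_{+-}=f_{-+}$ gives $\gamma_0=1$, and $f=T^{-1}h+g(x,y,u)$. Substituting into (2.10) and applying $\partial_0\partial_2$ gives $\gamma_1=-2$.

For $K=1,2$ there remains $(T-1)^Kg=-\kappa_{xy}$. By (2.3), $g=g(x,y)$ and $\kappa_{xy}=0$. We remove $g$ by adding a function of $x,y$ to $u$, and $\kappa$ by changing $x$ and $y$. This gives rows 2 and 1.

**Case II: $h=pH$.** Here $f=pG(x,y,u_1,u,u_{-1},q)$. Equation (2.6) is affine in $p_1,p,p_{-1}$ and splits into

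$$G_\pm+D_y\chi_\pm+\chi_\pm T^{\pm1}G=T^{\pm1}H, \tag{2.11}$$

$$G_u+GG_q+D_y\chi_u+\chi_uG=-2H, \tag{2.12}$$

$$G_x+D_y\chi_x=0. \tag{2.13}$$

Changes $\tilde u=V(y,u)$ preserve this form of $f$ and $h$.

Let $\chi_+=\chi_-=0$. Then $G_\pm=T^{\pm1}H$, and the derivative of (2.13) in $u_1$ gives $H_x=0$. Taking $\int H\,du$ as the new $u$, we get $H=1$. Now $G_\pm=1$, and the derivative of (2.12) in $u_1$ gives $G_q=0$. By (2.12) and (2.13),

$$G=u_1-2u+u_{-1}+\kappa(y).$$

The change $\tilde u=\rho(y)u$, $d\tilde y=dy/\rho$ with $\rho'=-\kappa\rho$ leads to row 3.

Let $\chi_+\ne0$. Relation (2.9) becomes $\chi_+TG_+=T(H\chi_+)$, so $G_{+q}=0$. Differentiate (2.11) with the upper sign in $q$ and in $q_{-1}$, and differentiate (2.13) in $q_1$. We find that $\chi_+$ depends only on $y,u_1$. So a change $\tilde u=V(y,u)$ makes $\chi_+=1$.

Then (2.9) gives $G_+=H$, and (2.11) gives $G=H-T^{-1}H$. Since $G$ does not contain $u_{-2}$, we have $\chi_-=0$. The lower sign in (2.11) now gives $\chi_u=-1$, and the derivative of (2.13) in $u_1$ gives $H_x=0$. Thus $H=\kappa(y)e^{u_1-u}$, and a change of $y$ leads to row 4.

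If $\chi_-\ne0$, the reflected argument gives $f=p(e^{u_{-1}-u}-e^{u-u_1})$ and $h=pe^{u_{-1}-u}$. The change $u\mapsto-u$, $y\mapsto-y$ leads to row 5.

**Case III: $h=pq_lH$.** Here $f=Spq$, where $S=S(x,y,u_1,u,u_{-1})$ and $S_\pm\ne0$. Interchanging $x,y$ and shifting if necessary, we assume $l\ge0$. This interchange swaps the functions $h$ of rows 6 and 7. Equation (2.6) reads

$$\begin{aligned}&q\big(S_x+S_+p_1+(S_u+S^2)p+S_-p_{-1}\big)+T^l\Big[p\big(S_y+S_+q_1+(S_u+S^2)q+S_-q_{-1}\big)\Big]\\&\qquad+D_xD_y\chi=p_1q_{l+1}\,TH-2pq_lH+p_{-1}q_{l-1}\,T^{-1}H.\end{aligned}$$

By (2.7) it is polynomial in the $p_k,q_j$, and we compare coefficients.

*Subcase $l\ge2$.* The coefficients of $pq_l$ and $p_lq$ give $\partial_0\partial_l\chi=-2H$ and $\partial_0\partial_l\chi=0$, a contradiction.

*Subcase $l=1$.* The coefficients of $p_1q_2$ and $p_2q_1$ give $H=S_+$. Those of $p_{-1}q$ and $pq_{-1}$ give $H=TS_-$. So $H$ involves only the sites $0,1$. The coefficients of $pq_1$ and $pq$ give

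$$\chi_{u+}=-2H,\qquad S_u+S^2+\chi_{uu}+S\chi_u=0. \tag{2.14}$$

The coefficients of $q_1$ and $p$ give $\chi_{+x}=\chi_{uy}=0$, whence $H_x=H_y=0$ by (2.14). Those of $q$ and $p_1$ then give $S_x=S_y=0$.

By (2.14), the expression $J=\chi_{uu}-\frac12\chi_u^2$ depends on $u$ only. Under $u=\varphi(v)$ the function $H$ is multiplied by $\varphi'(v)\varphi'(v_1)$. So $J$ becomes $\varphi'^2J+\{\varphi,v\}$, where $\{\varphi,v\}$ is the Schwarzian derivative. We may therefore assume $J=0$.

Put $r=-\chi_u/2$ and $\bar r=S-r$. The condition $J=0$ means $r_u=-r^2$. Equations (2.14) become $\bar r_+=0$ and $\bar r_u=-\bar r^2$. Since $r_+=S_+\ne0$ and $\bar r_-=S_-\ne0$, we get

$$S=\frac1{u-M(u_1)}+\frac1{u-N(u_{-1})} \tag{2.15}$$

with nonconstant $M,N$. The condition $S_+=TS_-$ is

$$\frac{M'(u_1)}{(u-M(u_1))^2}=\frac{N'(u)}{(u_1-N(u))^2}.$$

Integration in $u_1$ at fixed $u$ shows that $M$ is a Möbius map. Comparison of the poles gives $N=M^{-1}$. A Möbius change of $u$ preserves $J=0$ and conjugates $M$. Sending a fixed point of $M$ to infinity, we get $M(u)=\alpha u+\beta$. This is row 6.

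*Subcase $l=0$.* By Lemma 2.7, $\chi$ involves only the sites $0,\pm1$. The coefficients of $p_{\pm1}q$, $p$ and $q$ show that $\gamma=S+\chi_u$ depends on $u$ only. Under $u=\varphi(v)$ it becomes $\varphi'\gamma+\varphi''/\varphi'$, so we may assume $S=-\chi_u$. The coefficient of $pq$ then gives $(1/H)_{uu}=-2$. Therefore

$$H=-\frac1{(u-M)(u-N)},\qquad \chi_+=\frac{M_+}{u-M}+\frac{N_+}{u-N},$$

where $M,N$ do not depend on $u$.

The coefficients of $p_1q_{-1}$, $p_1$ and $q_1$ show that $\chi_+$ depends only on $u,u_1$. It is nonzero, because $\chi_{u+}=-S_+$. Considering its poles in $u$, we see that one of $M,N$ is a nonconstant function of $u_1$ alone. In the same way, one of them is a nonconstant function of $u_{-1}$ alone. So we may take $M=M(u_1)$, $N=N(u_{-1})$, and $S$ has the form (2.15).

Relation (2.9) now becomes

$$M'(u_1)\big(u_1-N(u)\big)=M(u_1)-u.$$

Its derivative in $u$ gives $M'(u_1)N'(u)=1$. Hence $M(u)=\alpha u+\beta$, and then $N=M^{-1}$. This is row 8, and Theorem 2.5 is proved. ∎

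### 2.4 Reconstruction of the pair

**Lemma 2.8.** *Two first order pairs with the same invariant $h$ are gauge equivalent.*

*Proof.* Put $r=\tilde a/a=T(c/\tilde c)$. By (2.5),

$$D_x\ln r=(T-1)(b-\tilde b),\qquad D_y\ln r=(T-1)(d-\tilde d).$$

Lemma 2.3 gives $\delta\ln r=(T-1)\delta\ln g$. After the gauge transformation by $g$ we have $r=r(x,y)$. By (2.3), $r$ is then a constant, and $b-\tilde b$, $d-\tilde d$ depend only on $x,y$. The third equation in (2.5) gives $(b-\tilde b)_y=(d-\tilde d)_x$. So a gauge factor of the form $r^n\tilde g(x,y)$ makes the pairs equal. ∎

*Proof of Theorem 2.1.* By Proposition 2.4 we may assume that a nontrivial pair has first order and that $f_+f_-\ne0$.

If $\delta h=0$, then (2.6) gives $h=-a_0(x)c_0(y)$. By Lemma 2.8 the pair is equivalent to $(a_0T,\,c_0T^{-1})$, which is trivial. So $\delta h\ne0$, and Theorem 2.5 applies.

The case of (E2) with $h=e^u$ cannot occur. Indeed, by (2.5) the form $\omega=\delta\ln a=\delta u-\delta\ln Tc$ would satisfy $D_x\omega\sim\delta p$ and $D_y\omega\sim0$, contrary to Lemma 2.3 with $k=1$. Thus $h$ is as in the table.

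In view of Lemma 2.8, it remains to check that each row satisfies (2.5). For rows 1–3 this is immediate. In rows 4–8 we have $(b,d)=(-a,-c)$ or $(b,d)=(-T^{-1}a,-Tc)$. In both cases the third equation of (2.5) follows from the first two. For rows 4 and 5 the first equation is the lattice itself, and the second is an identity. For rows 6–8 the first two equations are shifts of the following forms of (E6), or of their images under $x\leftrightarrow y$:

$$D_y\ln\frac p{\Delta_0}=(1-T)\frac{\alpha q}{\Delta_{-1}},\qquad D_y\ln\frac{p_1}{\Delta_0}=(1-T)\frac q{\Delta_0}.$$

All eight pairs are nontrivial, since $\delta h\ne0$. ∎

**Remark 2.9.** Lattice (E2) has no nontrivial Lax pair with local coefficients, because it is not point equivalent to any of the other five. Indeed, a point transformation multiplies $f_+$ by a function free of derivatives, which rules out (E4)–(E6). A point transformation between two of (E1)–(E3) must have constant $V_u$. It therefore preserves the number of sites in $f_+$, which is $3$, $1$, $2$ respectively.

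## 3 All Lax pairs for equation (1.2)

The classification gives a complete answer for the lattice considered in [9].

**Theorem 3.1.** *Up to gauge transformations and passage to the adjoint, the nontrivial Lax pairs for (1.2) are exactly the pair (1.3), the pair obtained from (1.3) by interchanging $x$ and $y$, and the pairs*

$$\psi_{n,x}=\frac{P_{n+1}}{u_{n+1}-u_n}\,\frac{u_n-\zeta}{u_{n+1}-\zeta}\,(\psi_{n+1}-\psi_n),\qquad \psi_{n,y}=\frac{Q_n}{u_{n+1}-u_n}\,\frac{u_{n+1}-\zeta}{u_n-\zeta}\,(\psi_n-\psi_{n-1}), \tag{3.1}$$

*where*

$$\zeta=\frac{\sin(x+y)+\lambda\cos(x+y)}{\cos(x+y)-\lambda\sin(x+y)},\qquad \lambda\in\mathbb C\cup\{\infty\}.$$

*No two of these pairs are equivalent.*

*Proof.* We use a trigonometric version of the transformation from [4]. Put $t=x+y$ and

$$\rho_n=u_n\sin t+\cos t,\qquad w_n=\frac{u_n\cos t-\sin t}{\rho_n}.$$

Then

$$w_{n,x}=\frac{P_n}{\rho_n^2},\qquad w_{n,y}=\frac{Q_n}{\rho_n^2},\qquad w_n-w_m=\frac{u_n-u_m}{\rho_n\rho_m},\qquad D_y\rho_n=Q_n\sin t+u_n\rho_n. \tag{3.2}$$

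By these identities, (E6) for $w$ with $\alpha=1$, $\beta=0$ is equivalent to

$$D_y\ln P_n=\Big(\frac1{u_n-u_{n-1}}-\frac1{u_{n+1}-u_n}\Big)Q_n+2u_n,$$

which is (1.2). So we may work with $w$.

Let $h$ be the invariant of a nontrivial pair. By Theorem 2.1, some point transformation with $v=V(x,y,w)$ brings the lattice and $h$ to a row of the table. It multiplies $f_+=w_xw_y/(w_1-w)^2$ by a function free of derivatives. Hence the row is one of 6–8, and $V_x=V_y=0$.

Changes of the independent variables preserve (E6) and the set of its three invariants, so we may disregard them. Comparing the functions $f_+$, we obtain

$$\frac{\alpha V'(w)V'(w_1)}{(\alpha V(w_1)-V(w)+\beta)^2}=\frac1{(w_1-w)^2}.$$

Integration in $w$ shows that $V$ is a Möbius map. The pole at $w_1=w$ then forces $\alpha=1$, $\beta=0$. Conversely, this lattice is preserved by affine maps and by $w\mapsto1/w$, hence by all Möbius maps.

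The invariants in rows 6 and 7 are unchanged by Möbius maps. By (3.2) they equal $P_0Q_1/(u_1-u)^2$ and $P_1Q_0/(u_1-u)^2$. These are the invariants of (1.3) and of the adjoint of its image under $x\leftrightarrow y$.

The invariant in row 8 is unchanged by affine maps. So it suffices to take $v=1/(w-\lambda)$, with $v=w$ for $\lambda=\infty$. This gives

$$h=\frac{w_xw_y}{(w_1-w)(w-w_{-1})}\cdot\frac{(w_1-\lambda)(w_{-1}-\lambda)}{(w-\lambda)^2}.$$

After a shift, the pair in row 8 is

$$\psi_{n,x}=\frac{v_{n+1,x}}{v_{n+1}-v_n}(\psi_{n+1}-\psi_n),\qquad \psi_{n,y}=\frac{v_{n,y}}{v_{n+1}-v_n}(\psi_n-\psi_{n-1}). \tag{3.3}$$

It turns into (3.1) by (3.2) and the identity $w_n-\lambda=(\cos t-\lambda\sin t)(u_n-\zeta)/\rho_n$. For $\lambda=\infty$ we use $\rho_n=(u_n-\zeta)\sin t$ instead.

By Lemma 2.8 the list is complete. The invariants found are pairwise distinct, even up to shifts, so the pairs are inequivalent. ∎

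**Remark 3.2.** Gauge inequivalent pairs may still be related by a Darboux transformation. For example, $\psi_n\mapsto(\psi_{n+1}-\psi_n)/(v_{n+1}-v_n)$ maps solutions of the pair in row 6, written for $v$ with $\alpha=1$, $\beta=0$, to solutions of (3.3).

## 4 Conclusion

We have classified the lattices (1.1) that admit a nontrivial scalar Lax pair with local coefficients, and we have found all such pairs. The affine dependence of $f$ on each first derivative was an assumption in [5, 8, 12]. Here it is a consequence, as is the two-term form of the linear problem used in [9]. Theorem 2.5 also shows that (E1)–(E6) are, up to point transformations, the only lattices (1.1) depending on both neighbours that admit a Miura type substitution of any order into the Toda lattice (2.6).

The results do not cover Lax pairs with matrix, nonlocal or explicitly $n$-dependent coefficients. In the matrix case, Step 4 of Proposition 2.4 needs a new argument, because a product of nonzero leading coefficients can vanish. We also make no claim about the classification of general lattices (1.1) by Darboux integrable reductions, which is a different criterion.
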